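\documentclass[a4paper,11pt,abstracton]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Oe}{\Omega^\ep}
\newcommand{\np}{\nabla^\perp}
\newcommand{\bb}{\mathbf}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the interface conditions for forced infiltration
into a porous medium using a stream function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carraro, Goll, Marciniak-Czochra and Mikeli\'c obtained the effective
interface conditions, with error estimates, for a plane Stokes flow forced
into a periodic porous medium. We give a shorter proof. Composing the stream
function of the Darcy flow with an oscillating map produces an approximation
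which is exactly incompressible and vanishes on every obstacle. No correctors
for the divergence are needed, and the velocity is estimated independently of
the pressure. One construction gives both their basic and their refined
estimates. The refined pressure estimate needs an amendment: we show that its
original form is false in general, and prove it, at the same rate, with the
correct first-order term.
\end{abstract}
\noindent\textsf{\textbf{\small Keywords}} Interface conditions,
Stokes--Darcy coupling, stream function, harmonic coordinates, boundary
layers, homogenization

\section{Introduction}

The aim of this paper is a simple proof of the error estimates which justify
the effective model for a viscous fluid driven into a porous medium.

A flow along a porous bed obeys the slip law of Beavers and Joseph \cite{BJ},
proved by J\"ager and Mikeli\'c in \cite{JM00}. For a flow across the
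interface, Levy and Sanchez-Palencia \cite{LSP} argued that the normal
velocity is continuous and that the Darcy pressure is constant on the
interface. Carraro, Goll, Marciniak-Czochra and Mikeli\'c \cite{CGMM}
completed these conditions by a formula for the tangential velocity, and
estimated the error of the resulting model in terms of the pore size $\ep$.

Their proof follows the scheme of successive corrections from \cite{JM96}.
Much of its length is due to the fact that the two-scale approximation is not
divergence-free. Four families of auxiliary fields and a counterflow serve to
reduce the divergence \cite[Section 4.4]{CGMM}. What is left of it couples the
energy estimate to the pressure estimate. For the refined estimates, a further
cell problem is added and the corrections are repeated. The later work of
Eggenweiler and Rybak \cite{ER21,ER25} on arbitrary flow directions keeps this
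scheme. For a domain which is porous throughout, error estimates are given in
\cite{MPM,JL,Shen,BAO} and, under weak regularity assumptions, in \cite{Loz}.
In the presence of a wall these works give the rate $\sqrt\ep$ at best, while
the rate $\ep$ is required here.

Our proof rests on one observation. Let $P^D$ be the Darcy pressure, $\Psi$
the stream function of the Darcy velocity and $\bb w^j$ the cell velocities.
There is an explicit map $X(x)=x+\ep\chi(x/\ep)$ for which the chain rule
gives
\[
 \np(\Psi\circ X)(x)=-\sum_{j=1}^2\bb w^j\Big(\frac x\ep\Big)\,
 \frac{\p P^D}{\p x_j}(X(x)),\qquad \np=(-\p_2,\p_1).
\]
The left side is divergence-free, and the right side vanishes on the
obstacles. Thus the usual approximation becomes exactly incompressible when
the slow variable $x$ is replaced by $X(x)$. The same substitution works for
the boundary layers and for the term of next order. We can therefore write
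down the final approximation at once and estimate a single residual. Beyond
the objects in the statements of \cite{CGMM}, we need one outer boundary
layer, one cell problem and the Darcy problem for the first-order pressure.

Composition with the corrector map is the idea of harmonic coordinates in
scalar elliptic homogenization; see Kozlov \cite{Koz}, Owhadi and Zhang
\cite{OZ} and, closest to our formula, Allaire and Brizzi \cite{AB}. We have
not seen it used to impose incompressibility and the no-slip condition
together. The other ingredients are known. Cutting off a stream function or a
vector potential near a wall is a standard device (cf.\ \cite{MPM,JL,BAO}).
The outer boundary layer is the one used in \cite{CGMM}, and we prove its
decay by the usual Saint-Venant argument. The pressure is recovered as by
Tartar \cite{Tar}. The duality argument in the free fluid is an elementary
form of the transposition method used in \cite{MCM,CGMM}.

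In Section \ref{S2} we recall the model and state the results. Section
\ref{S3} proves the two theorems. In Section \ref{S4} we show that the
amendment of the refined pressure estimate is necessary.

\section{Problem setting and main results}\label{S2}

\subsection{Definition of the geometry}

Let $Y=(0,1)^2$. The solid part $Y_s\subset Y$ is the closure of a nonempty
open set with $C^\infty$ boundary, and $Y_F=Y\setminus Y_s$ is connected. Put
$E_F=\mathbb R^2\setminus(Y_s+\mathbb Z^2)$. For $L,h,H>0$ with
$L/\ep,h/\ep,H/\ep\in\mathbb N$, let
\begin{gather*}
 \Omega_1=(0,L)\times(0,h),\qquad \Omega_2=(0,L)\times(-H,0),\qquad
 \Oe_2=\Omega_2\cap\ep E_F,\\
 \Sigma=(0,L)\times\{0\},\quad \Gamma=(0,L)\times\{-H\},\quad
 \Omega=\Omega_1\cup\Sigma\cup\Omega_2,\quad
 \Oe=\Omega_1\cup\Sigma\cup\Oe_2 .
\end{gather*}
Velocities and pressures in $\Omega$ are $L$-periodic in $x_1$. All velocities
are extended by zero to the solid. Repeated indices $i,j,k$ are summed over
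$1,2$, and $C$ denotes constants independent of $\ep$. A jump $[\,\cdot\,]$ is
the upper trace minus the lower one. We write
\[
 \cL(\bb u,p)=-\Delta\bb u+\nabla p .
\]

\subsection{The microscopic model}

Let $\bb v^D$ and $g$ be smooth $L$-periodic functions of $x_1$ with
\begin{equation}\label{compat}
 \int_0^L v^D_2\,dx_1=\int_0^L g\,dx_1 .
\end{equation}
The pore scale flow is the unique, smooth solution of
\begin{subequations}\label{micro}
\begin{gather}
 \cL(\bb v^\ep,p^\ep)=0,\quad \dv\bb v^\ep=0\quad\text{in }\Oe,\qquad
 \bb v^\ep=0\ \text{ on the solid},\qquad \int_{\Omega_1}p^\ep=0,\\
 \bb v^\ep=\bb v^D\ \text{ on }\{x_2=h\},\qquad
 v^\ep_2=g,\quad \p_2v_1^\ep=0\ \text{ on }\Gamma .
\end{gather}
\end{subequations}

\subsection{The boundary layer and effective coefficients}

The cell solutions $\{\bb w^j,\pi^j\}$ are $Y$-periodic and satisfy
\begin{equation}\label{cell}
 \cL(\bb w^j,\pi^j)=\bb e^j,\quad \dv\bb w^j=0\ \text{ in }E_F,\qquad
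 \bb w^j=0\ \text{ on }Y_s,\qquad \int_{Y_F}\pi^j=0 .
\end{equation}
They are smooth on $\overline{E_F}$. The permeability tensor, defined by
$K\bb e^j=\int_Y\bb w^j$, is symmetric and positive definite.

Let $S=(0,1)\times\{0\}$, $Z^+=(0,1)\times(0,\infty)$ and
$Z^-=E_F\cap((0,1)\times(-\infty,0))$. The interface boundary layer
$\{\beta,\omega\}$ is $1$-periodic in $y_1$ and solves
\begin{subequations}\label{BL}
\begin{gather}
 \cL(\beta,\omega)=0,\quad \dv\beta=0\ \text{ in }Z^+\cup Z^-,\qquad
 \beta=0\ \text{ on the solid below }S,\\
 [\beta]=K_{22}\bb e^2-\bb w^2,\qquad
 [\p_2\beta-\omega\bb e^2]=-(\p_2\bb w^2-\pi^2\bb e^2)\quad\text{on }S .
 \label{BLjump}
\end{gather}
\end{subequations}
The effective coefficients are defined by the following result of J\"ager and
Mikeli\'c \cite{JM96}. Problem \eqref{BL} has a solution with
$\nabla\beta\in L^2(Z^+\cup Z^-)$, unique up to a constant in $\omega$. For
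one choice of that constant there are $C^{bl},C_\pi\in\mathbb R$ and
$\gamma_0>0$ such that
\begin{equation}\label{decay}
 e^{\gamma_0|y_2|}\big(|\tilde\beta|+|\tilde\omega|\big)\in L^2(Z^+\cup Z^-),
 \qquad
 \tilde\beta=\beta-C^{bl}\bb e^1\,1_{Z^+},\quad
 \tilde\omega=\omega-C_\pi1_{Z^+}.
\end{equation}
In \cite{CGMM}, $\beta,\omega,C^{bl},C_\pi$ are denoted by
$\beta^{2,bl},\omega^{2,bl},C_1^{2,bl},C^2_\pi$.

Conditions \eqref{BLjump} say that
\begin{equation}\label{B}
 \{\bb B,\varpi\}=
 \begin{cases}
  \{\beta-K_{22}\bb e^2,\ \omega\}&\text{in }Z^+,\\
  \{\beta-\bb w^2,\ \omega-\pi^2+y_2\}&\text{in }Z^-
 \end{cases}
\end{equation}
solves the homogeneous Stokes system across $S$, so this pair is smooth there.
By local regularity, $\tilde\beta$ and $\tilde\omega$ are smooth on
$\overline{Z^+}$ and on $\overline{Z^-}$, and decay exponentially with all
their derivatives.

\subsection{The macroscopic model}

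The Darcy flow is given by
\begin{equation}\label{darcy}
 \bb u^D=-K\nabla P^D,\quad \dv\bb u^D=0\ \text{ in }\Omega_2,\qquad
 P^D=0\ \text{ on }\Sigma,\qquad u^D_2=g\ \text{ on }\Gamma .
\end{equation}
We set
\[
 a(x_1)=\p_2P^D(x_1,0),\qquad\text{so that}\qquad
 \nabla P^D=a\,\bb e^2\ \text{ on }\Sigma .
\]
The effective free flow solves
\begin{subequations}\label{eff}
\begin{gather}
 \cL(\bb u^{eff},p^{eff})=0,\quad \dv\bb u^{eff}=0\ \text{ in }\Omega_1,
 \qquad \int_{\Omega_1}p^{eff}=0,\\
 \bb u^{eff}=\bb v^D\ \text{ on }\{x_2=h\},\qquad
 \bb u^{eff}=a\,(C^{bl}\bb e^1-K_{22}\bb e^2)\ \text{ on }\Sigma .
 \label{effbc}
\end{gather}
\end{subequations}
Both problems have unique smooth solutions, the second because of
\eqref{compat}.

\subsection{The main result}

We extend pressures to the solid as Lipton and Avellaneda \cite{LA} do. Fix a
collar $Y_M\subset Y_F$ around $Y_s$ (any subset of positive measure will do).
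Then $\mathcal Ep=p$ in $\Oe$, and on the solid part of each cell
$\mathcal Ep$ is the mean of $p$ over the copy of $\ep Y_M$ in that cell. We
extend $\pi^j$ to $Y_s$ by applying the same rule to the full cell pressure
$\pi^j-y_j$: on $Y_s$, the function $\pi^j-y_j$ equals its mean over $Y_M$.

In both theorems $\mathcal O$ is a fixed neighborhood of $\{x_2=-H\}$, and
$\bb w^j,\pi^j,\beta$ are evaluated at $y=x/\ep$. The traces of $\beta$ on $S$
are $\beta^\pm$.

\begin{theorem}\label{T1}
Under the above assumptions,
\begin{gather}
 \|\bb v^\ep-\bb u^{eff}\|_{L^2(\Omega_1)}\le C\sqrt\ep,\label{E1}\\
 \|\bb v^\ep+a(K_{22}\bb e^2-\beta^+)\|_{L^2(\Sigma)}\le C\sqrt\ep,\label{E2}\\
 \|\bb v^\ep+\bb w^j\p_jP^D-a\beta\|_{L^2(\Omega_2\setminus\mathcal O)}
 \le C\ep,\label{E3}\\
 \|\mathcal Ep^\ep-1_{\Omega_2}\,\ep^{-2}P^D\|_{L^2(\Omega)}\le C/\ep .
 \label{E4}
\end{gather}
\end{theorem}

\begin{theorem}\label{T2}
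In addition to \eqref{E3}, we have
\begin{gather}
 \|\bb v^\ep-\bb u^{eff}-a(\beta-C^{bl}\bb e^1)\|_{L^2(\Omega_1)}\le C\ep,
 \label{E1A}\\
 \|\bb v^\ep+a(\bb w^2-\beta^-)\|_{L^2(\Sigma)}
 =\|\bb v^\ep+a(K_{22}\bb e^2-\beta^+)\|_{L^2(\Sigma)}\le C\ep,\label{E2A}\\
 \big\|\mathcal Ep^\ep-1_{\Omega_2}\big\{\ep^{-2}P^D
 +\ep^{-1}(P^1-\pi^j\p_jP^D)\big\}\big\|_{L^2(\Omega)}\le C/\sqrt\ep .
 \label{E4A}
\end{gather}
Here $P^1\in C^\infty(\overline\Omega_2)$ is the solution of the Darcy problem
\eqref{P1}. It is independent of $\ep$ and equals $-C_\pi a$ on $\Sigma$.
\end{theorem}

These are Theorems 1 and 2 of \cite{CGMM}, with one difference. In place of
$P^1$, the last estimate of that paper has the function $-C_\pi a(x_1)$
throughout $\Omega_2$. (It is printed with an unmatched bracket, which we read
in accordance with its proof.) The next result compares the two versions.

\begin{proposition}\label{Pfalse}
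Estimate \eqref{E4A} with $-C_\pi a(x_1)$ in place of $P^1$ holds if and only
if $P^1=-C_\pi a$ in $\Omega_2$. This is the case if $g$ is constant. It is
not the case if $g$ is nonconstant and $C_\pi\ne0$, and there are obstacles
with $C_\pi\neq0$.
\end{proposition}

\begin{remark}
Thus Theorem \ref{T2} contains the original pressure estimate whenever the
latter is true. The pressure slip law of \cite{CGMM} involves only the trace
of $P^1$ on $\Sigma$ and is unaffected. Extending this trace by a Darcy
problem is mentioned as an option in \cite[Remark 3]{CGMM}. The computations
reported there have constant $g$.
\end{remark}

\section{Proof of Theorems \ref{T1} and \ref{T2} via a composed stream
function}\label{S3}

Besides \eqref{decay}, we use solvability and local regularity for the Stokes
system, and two classical facts on fixed domains (see \cite[Chapters III and
IV]{Gal}).
\begin{itemize}
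\item[(a)] If $D$ is a bounded Lipschitz domain and $f\in L^2(D)$ has mean
zero, then $f=\dv\varphi$ for some $\varphi\in H^1_0(D)^2$ with
$\|\nabla\varphi\|_{L^2}\le C_D\|f\|_{L^2}$. The constant is invariant under
translations and dilations of $D$.
\item[(b)] In the periodic channel $\Omega_1$, Dirichlet data in $H^{1/2}$
with zero total flux have a divergence-free extension, with $H^1$ norm bounded
by $C$ times their norm. The Stokes problem with force $\bb f$, zero Dirichlet
data and pressure of mean zero satisfies
$\|\bb u\|_{H^2}+\|p\|_{H^1}\le C\|\bb f\|_{L^2}$.
\end{itemize}
Fix $0<\delta<\operatorname{dist}(Y_s,\p Y)$ and a smooth function $\zeta$
with $\zeta(t)=0$ for $t\le\delta/2$ and $\zeta(t)=1$ for $t\ge\delta$.

\subsection{The auxiliary stream functions}

A periodic divergence-free field of mean zero has a periodic stream function.
Hence
\begin{equation}\label{phi}
 \bb w^j=K\bb e^j+\np\phi_j\quad\text{in }\mathbb R^2,\qquad
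 \phi_j\ \text{ $Y$-periodic}.
\end{equation}
On each side of $S$ we also have $\tilde\beta=\np\sigma$, where
$\sigma(y)=\int_{y_2}^{\pm\infty}\tilde\beta_1(y_1,t)\,dt$ for $\pm y_2>0$.
The function $\sigma$ decays exponentially, like $\tilde\beta$.

Near $\Gamma$ we need a boundary layer in the half-strip $Z=E_F\cap Z^+$.

\begin{proposition}\label{Pout}
For $j=1,2$ there are a stream function $\eta_j$ and a pressure $z^j$, both
$1$-periodic in $y_1$, and a choice of the additive constant in $\phi_j$, such
that $\bb q^j=\np\eta_j$ vanishes on the solid and
\begin{equation}\label{out}
 \cL(\bb q^j,z^j)=0\ \text{ in }Z,\qquad
 \phi_j+\eta_j=0,\quad \p_2(w^j_1+q^j_1)=0\ \text{ on }S .
\end{equation}
On $\overline Z$, the functions $\eta_j$ and $z^j$ are smooth and decay
exponentially with all their derivatives.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Pout}]
We omit the index $j$ where possible. Let $\mathcal H$ be the space of
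$y_1$-periodic divergence-free fields $\varphi\in H^1(Z^+)^2$ which vanish on
the solid and satisfy $\varphi_2=0$ on $S$. Poincar\'e's inequality in each
cell shows that $\|\nabla\varphi\|_{L^2}$ is an equivalent norm on
$\mathcal H$. The Lax--Milgram lemma gives
$\bb q\in-\np\big((1-\zeta(y_2))\phi\big)+\mathcal H$ with
\begin{equation}\label{outweak}
 \int_Z\nabla\bb q:\nabla\varphi=\int_S\p_2w_1\,\varphi_1
 \qquad\text{for all }\varphi\in\mathcal H,
\end{equation}
and de Rham's theorem gives $z$. This is the weak form of the first and last
equations in \eqref{out}. On $S$ we have $q_2=-\p_1\phi$. So $\bb q$ has zero
flux, its stream function $\eta$ is periodic in $y_1$, and $\phi+\eta$ is
constant on $S$.

For $n\in\mathbb N$ let $Y_n=Y+n\bb e^2$, let $c_n$ be the mean of $\eta$ on
$Y_n$, and put $I_n=\int_{Z\cap\{y_2>n\}}|\nabla\bb q|^2$. The field
$\varphi=\np\big(\zeta(y_2-n)(\eta-c_n)\big)$ belongs to $\mathcal H$, since
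the cut-off varies only in a band free of solid. It is zero below $Y_n$ and
equals $\bb q$ above $Y_n$. Two applications of Poincar\'e's inequality give
\[
 \|\nabla\varphi\|_{L^2(Y_n)}\le C\|\bb q\|_{H^1(Y_n)}
 \le C\|\nabla\bb q\|_{L^2(Y_n)} .
\]
By \eqref{outweak},
$I_{n+1}=-\int_{Y_n}\nabla\bb q:\nabla\varphi\le C(I_n-I_{n+1})$, so $I_n$
decays geometrically.

By local regularity, $\bb q$ and $\nabla z$ are smooth and decay exponentially
with all derivatives. Smoothness up to $S$ follows by reflection: near $S$ the
pair $\{\bb w^j+\bb q^j-K_{2j}\bb e^2,\ \pi^j+z^j-y_j\}$ solves the
homogeneous Stokes system, and it remains a solution when the second velocity
component is extended oddly and the other two functions evenly. Finally,
$\eta$ and $z$ tend exponentially to constants. We subtract these, and then
choose the constant in $\phi$ so that $\phi+\eta=0$ on $S$.
\end{proof}

Let $N$ be the constant matrix for which $N\nabla=K^{-1}\np$. Write
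$\phi=(\phi_1,\phi_2)$ and $\eta=(\eta_1,\eta_2)$, and set
\[
 \chi=N^T\phi,\qquad \bb f^{jk}=\pi^j\bb e^k-2\p_k\bb w^j .
\]
Let $\bb u^{jk}$ be the velocity of the cell problem \eqref{cell} with the
smooth force $\bb f^{jk}-\Delta(\chi_k\bb w^j)$ in place of $\bb e^j$. Put
$\bb b^{jk}=-K^{-1}\int_Y\bb u^{jk}$. Then $\bb u^{jk}+b^{jk}_i\bb w^i$ has
mean zero, so it equals $\np\theta^{jk}$ with $\theta^{jk}$ periodic. If
$\kappa^{jk}$ is the corresponding periodic pressure, we have
\begin{equation}\label{cell2}
 \cL(\bb w^{jk},\kappa^{jk})=\bb f^{jk}+\bb b^{jk}\ \text{ in }E_F,
 \qquad\text{where}\quad \bb w^{jk}=\np\theta^{jk}-\chi_k\bb w^j .
\end{equation}
We define $P^1$ as the unique, smooth solution of
\begin{equation}\label{P1}
\begin{gathered}
 \bb u^1=-K\big(\nabla P^1+\bb b^{jk}\p_{jk}P^D\big),\qquad
 \dv\bb u^1=0\quad\text{in }\Omega_2,\\
 P^1=-C_\pi a\ \text{ on }\Sigma,\qquad u^1_2=0\ \text{ on }\Gamma .
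\end{gathered}
\end{equation}
Let $\Psi^0$ and $\Psi^1$ be stream functions of $\bb u^D$ and $\bb u^1$. Each
is the sum of an $x_1$-periodic function and a multiple of $x_1$. We extend
$\Psi^0$, $\Psi^1$ and $P^D$ smoothly to $\mathbb R^2$, keeping their
periodicity properties, and put $\Psi=\Psi^0+\ep\Psi^1$ and
$\bb G=K^{-1}\np\Psi$. Thus
\begin{equation}\label{G}
 \bb G=-\nabla(P^D+\ep P^1)-\ep\,\bb b^{jk}\p_{jk}P^D
 \quad\text{in }\overline\Omega_2 .
\end{equation}

\subsection{The approximation}

From now on $\eta_j,\bb q^j,z^j$ are evaluated at $(x+H\bb e^2)/\ep$, and all
other cell and boundary layer functions at $y=x/\ep$. A periodic function has
the same value at both points, since $H/\ep\in\mathbb N$. Define
\begin{equation}\label{X}
 X(x)=x+\ep N^T(\phi+\eta),\qquad x\in\overline\Omega_2 .
\end{equation}
This map is not invertible, and no inverse is needed. The chain rule gives
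\[
 \np(\Psi\circ X)=(\np\Psi)(X)+(N\nabla\Psi)_j(X)\,\np_y(\phi_j+\eta_j).
\]
Since $N\nabla\Psi=\bb G$ and $\np\Psi=G_jK\bb e^j$, we obtain from
\eqref{phi} the basic identity
\begin{equation}\label{key}
 \np(\Psi\circ X)=G_j(X)\,(\bb w^j+\bb q^j).
\end{equation}
The computation is valid for any smooth function in place of $\Psi$. Applied
to the two coordinate functions, it shows that $\nabla X=0$ on the solid.
Moreover, $X(x)=x$ on $\Gamma$ by \eqref{out}.

Let $\zeta^\ep=\zeta((x_2+H)/\ep)\,\zeta((h-x_2)/\ep)$. The approximate
velocity and pressure are
\begin{align}
 \bb V&=\begin{cases}
  \bb u^{eff}+\np\big\{\ep\zeta^\ep\sigma\,a(x_1)\big\}&\text{in }\Omega_1,\\[2pt]
  \np\big\{\Psi(X)+\ep\zeta^\ep\sigma\,a(X_1)
  +\ep^2\zeta^\ep\theta^{jk}\,(\p_{jk}P^D)(X)\big\}&\text{in }\Omega_2,
 \end{cases}\label{V}\\
 Q&=\begin{cases}
  p^{eff}+\ep^{-1}a\tilde\omega&\text{in }\Omega_1,\\[2pt]
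  \ep^{-2}P^D+\ep^{-1}\big\{P^1+G_j(\pi^j+z^j)+a\omega\big\}
  +\kappa^{jk}\p_{jk}P^D&\text{in }\Oe_2 .
 \end{cases}\label{Q}
\end{align}
Slowly varying functions without an argument are evaluated at $x$. Choose
$\gamma>0$ so that the boundary layers decay at the rate $2\gamma$, and put
\[
 \rho(x_2)=e^{-\gamma|x_2|/\ep}+e^{-\gamma(x_2+H)/\ep}.
\]
Note that $\|\rho\|_{L^2(\Omega)}\le C\sqrt\ep$, and that
$\rho\le2e^{-\gamma x_2/\ep}$ in $\Omega_1$.

\begin{proposition}\label{Pres}
The field $\bb V$ is Lipschitz and divergence-free in each of $\Omega_1$ and
$\Omega_2$. It vanishes on the solid, and
\begin{equation}\label{Vbc}
 \bb V=\bb v^D\ \text{ on }\{x_2=h\},\qquad V_2=g\ \text{ on }\Gamma .
\end{equation}
Furthermore,
\begin{gather}
 |\cL(\bb V,Q)|\le C\,(1_{\Omega_2}+\rho/\ep)
 \quad\text{in }\Omega_1\cup\Oe_2,\label{R1}\\
 \ep^{-1}\big|[\bb V]\big|+\big|\p_1[\bb V]\big|
 +\big|[\p_2\bb V-Q\bb e^2]\big|\le C\ \text{ on }\Sigma,\qquad
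 |\p_2V_1|\le C\ \text{ on }\Gamma .\label{R2}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Pres}]
\emph{The constraints.} The stream functions in \eqref{V} have Lipschitz
gradients. On the solid, $X$, $\sigma$, $\theta^{jk}$ and $\zeta^\ep$ have
zero gradient, so $\bb V=0$ there. The cut-off $\zeta^\ep$ vanishes near
$\{x_2=h\}$ and near $\Gamma$. As $X=x$ on $\Gamma$, we get there
$V_2=\p_1\Psi=u^D_2+\ep u^1_2=g$. This proves \eqref{Vbc}.

\emph{Expansion of $\bb V$.} In $\Omega_1$ or in $\Oe_2$, write $f=O_*(m)$ if
$\ep^{|\alpha|}|\p^\alpha f|\le C_\alpha m$ for every multi-index $\alpha$.
Such bounds can be multiplied, and each derivative costs a factor $1/\ep$. We
have $X-x=\ep\chi+O_*(\ep\rho)=O_*(\ep)$. For a fixed smooth $F$, the chain
rule gives $(\nabla^2F)(x+t(X-x))=O_*(1)$, uniformly in $t\in[0,1]$. Taylor's
formula with integral remainder therefore yields
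\begin{equation}\label{taylor}
 F(X)=F+\ep\chi_k\p_kF+O_*(\ep^2+\ep\rho).
\end{equation}
The function $1-\zeta^\ep$ is supported within $\delta\ep$ of $\Gamma$ and of
$\{x_2=h\}$, where $|x_2|\ge\min(h,H)/2$. Hence
$(1-\zeta^\ep)\sigma=O_*(\ep\rho)$, and $1-\zeta^\ep=O_*(\rho)$ in $\Oe_2$. By
\eqref{key}, \eqref{taylor} and \eqref{G}, the three terms of $\bb V$ in
$\Oe_2$ are, up to $O_*(\ep^2+\ep\rho)$,
\[
 G_j(\bb w^j+\bb q^j)-\ep\chi_k\bb w^j\p_{jk}P^D,\qquad a\beta,\qquad
 \ep(\np_y\theta^{jk})\,\p_{jk}P^D .
\]
The term with $\sigma$ in $\Omega_1$ is treated like the second of these, and
we obtain
\begin{equation}\label{Vexp}
 \bb V=\begin{cases}
  \bb u^{eff}+a\tilde\beta+O_*(\ep\rho)&\text{in }\Omega_1,\\[2pt]
  G_j(\bb w^j+\bb q^j)+a\beta+\ep\,\bb w^{jk}\p_{jk}P^D
  +O_*(\ep^2+\ep\rho)&\text{in }\Oe_2 .
 \end{cases}
\end{equation}

\emph{The residual.} The Laplacians of the remainders in \eqref{Vexp} obey the
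bound \eqref{R1}. For the other terms we use the product rule: if $F$ depends
on $x$ and $\{\bb u,p\}$ on the fast variable, then
\[
 \cL(F\bb u,\ep^{-1}Fp)=\ep^{-2}F\,\cL_y(\bb u,p)
 +\ep^{-1}(p\,\bb e^k-2\p_{y_k}\bb u)\,\p_kF-\bb u\,\Delta F .
\]
The pairs $\{\tilde\beta,\tilde\omega\}$ and $\{\bb q^j,z^j\}$ have $\cL_y=0$,
so they contribute $O(\rho/\ep)$. This proves \eqref{R1} in $\Omega_1$. In
$\Oe_2$, equations \eqref{cell} and \eqref{cell2} give
\begin{align*}
 \cL(\bb V,Q)={}&\ep^{-2}\big\{\nabla(P^D+\ep P^1)+\bb G
 +\ep\,\bb b^{jk}\p_{jk}P^D\big\}\\
 &+\ep^{-1}\bb f^{jk}\,\p_k(G_j+\p_jP^D)+O(1+\rho/\ep).
\end{align*}
By \eqref{G}, the first term is zero and the second is $O(1)$.

\emph{The traces.} On $\Sigma$ we have $P^D=0$ and $P^1=-C_\pi a$, the field
$\bb G+a\bb e^2$ is $\ep$ times a fixed smooth function, and $\bb q^j,z^j$ are
exponentially small. From \eqref{Vexp}, \eqref{Q}, \eqref{effbc} and \eqref{B}
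we find, on \emph{both} sides of $\Sigma$,
\[
 \bb V=a\bb B+O_*(\ep),\qquad
 \p_2\bb V-Q\bb e^2
 =\ep^{-1}a\,\big(\p_{y_2}\bb B-(\varpi-C_\pi)\bb e^2\big)+O(1),
\]
where $O_*$ now refers to derivatives in $x_1$. Since $\{\bb B,\varpi\}$ is
smooth across $S$, the first part of \eqref{R2} follows. On $\Gamma$,
\eqref{Vexp} and \eqref{out} give
$\p_2V_1=\ep^{-1}G_j\,\p_{y_2}(w^j_1+q^j_1)+O(1)=O(1)$.
\end{proof}

\subsection{Global energy estimate}

Let $\bb U=\bb v^\ep-\bb V$ and $R=p^\ep-Q$. The gradient of $\bb U$ is taken
separately in $\Omega_1$ and $\Omega_2$, and $\bb U^\pm$ are its traces on
$\Sigma$. A norm without subscript is that of $L^2(\Omega)$. The test space is
\[
 \mathcal V^\ep=\{\varphi\in H^1(\Omega)^2:\ \varphi\text{ is $L$-periodic in
 }x_1,\ \ \varphi=0\text{ on the solid and on }\{x_2=h\},\ \
 \varphi_2=0\text{ on }\Gamma\}.
\]
For $\varphi\in\mathcal V^\ep$ and $-H\le t\le h$, with $t_+=\max(t,0)$, we have
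\begin{equation}\label{poin}
 \|\varphi\|_{L^2(\Omega_2)}\le C\ep\|\nabla\varphi\|,\qquad
 \|\varphi(\cdot,t)\|_{L^2(0,L)}\le C(\ep+t_+)^{1/2}\|\nabla\varphi\| .
\end{equation}
The first bound, and the second for $t\le0$, are the Poincar\'e and trace
inequalities for functions on $Y$ vanishing on $Y_s$, rescaled and summed over
the cells. For $t>0$ one integrates $\p_2\varphi$ from $0$ to $t$.

\begin{proposition}\label{Pvel}
We have
\begin{equation}\label{Uest}
 \|\nabla\bb U\|\le C\sqrt\ep,\qquad
 \|\bb U\|_{L^2(\Omega_2)}\le C\ep^{3/2},\qquad
 \|\bb U^\pm\|_{L^2(\Sigma)}+\|\bb U\|_{L^2(\Omega_1)}\le C\ep .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Pvel}]
Integration by parts in $\Omega_1$ and in $\Oe_2$ gives, for
$\varphi\in\mathcal V^\ep$,
\[
 \int_{\Oe}(\nabla\bb U:\nabla\varphi-R\dv\varphi)
 =-\int_{\Omega_1\cup\Oe_2}\cL(\bb V,Q)\cdot\varphi
 +\int_\Sigma[\p_2\bb V-Q\bb e^2]\cdot\varphi
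 +\int_\Gamma\p_2V_1\,\varphi_1 .
\]
Since $\int_{-H}^h\ep^{-1}\rho(t)(\ep+t_+)^{1/2}dt\le C\sqrt\ep$, the bounds
\eqref{R1}, \eqref{R2} and \eqref{poin} imply
\begin{equation}\label{weak}
 \Big|\int_{\Oe}(\nabla\bb U:\nabla\varphi-R\dv\varphi)\Big|
 \le C\sqrt\ep\,\|\nabla\varphi\| .
\end{equation}

By \eqref{R2} and interpolation between $L^2$ and $H^1$, we have
$\|[\bb V]\|_{H^{1/2}(\Sigma)}\le C\sqrt\ep$. The divergence theorem,
\eqref{Vbc} and \eqref{compat} give $\int_\Sigma[V_2]=0$. By (b) there is a
divergence-free field $\bb d$ in $\Omega_1$ with $\bb d=[\bb V]$ on $\Sigma$,
$\bb d=0$ on $\{x_2=h\}$ and $\|\bb d\|_{H^1(\Omega_1)}\le C\sqrt\ep$. Put
$\bb d=0$ in $\Omega_2$. Then $\varphi=\bb U+\bb d$ has no jump, belongs to
$\mathcal V^\ep$ and is divergence-free. The pressure drops out of
\eqref{weak}, and
\[
 \|\nabla\varphi\|^2
 =\int_{\Oe}\nabla\bb U:\nabla\varphi+\int_{\Omega_1}\nabla\bb d:\nabla\varphi
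 \le C\sqrt\ep\,\|\nabla\varphi\| .
\]
We have $\bb U=\varphi$ in $\Omega_2$ and $\bb U^+=\bb U^--[\bb V]$. Hence
\eqref{poin} and \eqref{R2} give all of \eqref{Uest} except the bound in
$L^2(\Omega_1)$.

For that bound, let $\{\bb u^*,p^*\}$ solve the Stokes problem in $\Omega_1$
with force $\bb U$ and zero Dirichlet data. The field $\bb U$ is
divergence-free and vanishes on $\{x_2=h\}$, so two integrations by parts give
\[
 \|\bb U\|^2_{L^2(\Omega_1)}
 =\int_\Sigma(\p_2\bb u^*-p^*\bb e^2)\cdot\bb U^+
 -\int_{\Omega_1}\cL(\bb V,Q)\cdot\bb u^* .
\]
By (b) and the trace theorem, the first term is at most
$C\ep\|\bb U\|_{L^2(\Omega_1)}$. As $\bb u^*=0$ on $\Sigma$, they also give
\[
 \|\bb u^*(\cdot,t)\|_{L^2(0,L)}
 \le t\sup_s\|\p_2\bb u^*(\cdot,s)\|_{L^2(0,L)}
 \le Ct\,\|\bb U\|_{L^2(\Omega_1)} .
\]
Since $\int_0^h\ep^{-1}\rho(t)\,t\,dt\le C\ep$, the second term is at most
$C\ep\|\bb U\|_{L^2(\Omega_1)}$ too.
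\end{proof}

\subsection{Pressure estimate}

\begin{proposition}\label{Ppress}
We have $\|R\|_{L^2(\Oe)}\le C/\sqrt\ep$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Ppress}]
Let $\bar R$ be the mean of $R$ on $\Oe$. Put $f=R-\bar R$ in $\Oe$ and $f=0$
on the solid. By (a), $f=\dv\varphi_0$ with $\varphi_0\in H^1_0(\Omega)^2$ and
$\|\varphi_0\|_{H^1}\le C\|f\|$.

Let $\lambda=\lambda(y)$ be smooth and periodic, zero on $Y_s$ and equal to
$1$ near $\p Y$. In each cell $T$ of $\Omega_2$, the function
$f-\dv(\lambda\varphi_0)=\dv((1-\lambda)\varphi_0)$ vanishes on the solid and
has integral zero. By (a), it is the divergence of some
$\varphi_T\in H^1_0(T\cap\Oe)^2$, with a constant independent of $\ep$. Put
$\varphi=\varphi_0$ in $\Omega_1$ and $\varphi=\lambda\varphi_0+\varphi_T$ in
each $T$. Then $\varphi\in\mathcal V^\ep$, $\dv\varphi=f$ and
$\|\nabla\varphi\|\le C\ep^{-1}\|f\|$. By \eqref{weak} and \eqref{Uest},
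\[
 \|f\|^2=\int_{\Oe}R\dv\varphi\le C\sqrt\ep\,\|\nabla\varphi\|
 \le C\ep^{-1/2}\|f\| .
\]
Finally, $\int_{\Omega_1}R=-\ep^{-1}\int_{\Omega_1}a\tilde\omega=O(1)$, so
that $|\bar R|\le C(1+\|f\|)$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
By \eqref{Vexp}, \eqref{G} and \eqref{effbc} we have, uniformly,
\begin{gather*}
 \bb V=\bb u^{eff}+a\tilde\beta+O(\ep)\ \text{ in }\Omega_1,\qquad
 \bb V^+=a(\beta^+-K_{22}\bb e^2)+O(\ep)\ \text{ on }\Sigma,\\
 \bb V=-\bb w^j\p_jP^D+a\beta+O(\ep)\ \text{ in }\Omega_2\setminus\mathcal O .
\end{gather*}
So Proposition \ref{Pvel} gives \eqref{E1A}, \eqref{E2A} and \eqref{E3}. The
equality in \eqref{E2A} follows from \eqref{BLjump}.

Let $Q_0$ be the function subtracted from $\mathcal Ep^\ep$ in \eqref{E4A}. In
$\Oe$ we have $|Q-Q_0|\le C(1+\rho/\ep)$. With Proposition \ref{Ppress}, this
gives
\begin{equation}\label{fluidpress}
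 \|p^\ep-Q_0\|_{L^2(\Oe)}\le C/\sqrt\ep .
\end{equation}
By the Cauchy--Schwarz inequality in each cell,
$\mathcal E:L^2(\Oe)\to L^2(\Omega)$ is bounded uniformly in $\ep$. Hence
$\|\mathcal Ep^\ep-\mathcal EQ_0\|\le C/\sqrt\ep$. In a cell
$\bar x+\ep Y\subset\Omega_2$, Taylor's formula gives
\[
 Q_0(\bar x+\ep y)=\ep^{-2}P^D(\bar x)+\ep^{-1}P^1(\bar x)
 -\ep^{-1}(\pi^j(y)-y_j)\,\p_jP^D(\bar x)+O(1).
\]
The extension reproduces constants and the functions $\pi^j-y_j$. Therefore
$|\mathcal EQ_0-Q_0|\le C$, and \eqref{E4A} follows. Theorem \ref{T2} is
proved.

Estimates \eqref{E1}, \eqref{E2} and \eqref{E4} follow from \eqref{E1A},
\eqref{E2A} and \eqref{E4A}, because
$\|a\tilde\beta\|_{L^2(\Omega_1)}\le C\sqrt\ep$ and $P^1-\pi^j\p_jP^D$ is
bounded. This proves Theorem \ref{T1}.
\end{proof}

\begin{remark}
If $g$ is constant, then $\nabla^2P^D=0$ and $\bb u^1=0$. In that case
\eqref{Vexp} and \eqref{Uest} give \eqref{E3} with $C\ep^{3/2}$ on the right.
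This explains the order $1.5$ observed numerically in
\cite[Section 3.2]{CGMM}.
\end{remark}

\section{Proof of Proposition \ref{Pfalse}}\label{S4}

Suppose that \eqref{E4A} holds with $-C_\pi a$ in place of $P^1$, even if only
on the fluid part $\Oe_2$, where no extension is involved. Comparison with
\eqref{fluidpress} gives $\|P^1+C_\pi a\|^2_{L^2(\Oe_2)}\le C\ep$. As
$\ep\to0$, the left side tends to $|Y_F|\,\|P^1+C_\pi a\|^2_{L^2(\Omega_2)}$.
Hence $P^1=-C_\pi a$. The converse is Theorem \ref{T2}.

If $g$ is constant, then $P^D=-gx_2/K_{22}$, and the constant $-C_\pi a$
solves \eqref{P1}.

Next let $C_\pi\ne0$ and $P^1=-C_\pi a$. We show that $g$ is constant. The
operator $\mathcal A=\dv(K\nabla\,\cdot\,)$ has constant coefficients, and
\[
 \mathcal AP^D=0,\qquad \mathcal AP^1=-K\bb b^{jk}\cdot\nabla\p_{jk}P^D .
\]
Thus $0=\mathcal A^2P^1=-C_\pi K_{11}^2a''''$, and the periodic function $a$
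is constant. Then $P^D-ax_2$ is annihilated by $\mathcal A$ and has zero
Cauchy data on $\Sigma$. Each of its Fourier coefficients in $x_1$ solves a
linear second-order equation in $x_2$ with zero initial data. So $P^D=ax_2$
and $g=-K_{22}a$ is constant.

It remains to find an obstacle with $C_\pi\ne0$. We use a translation
argument, like the one for the Beavers--Joseph constant in \cite{JMN}. Replace
$Y_s$ by $Y_s-\tau\bb e^2$, with $0<\tau<\delta$. The cell solutions are
translated and $K$ is unchanged. The pair
\[
 \{\bb B(y+\tau\bb e^2),\ \varpi(y+\tau\bb e^2)-\tau\}
\]
defines, through \eqref{B}, a solution of \eqref{BL} for the new obstacle,
with square-integrable gradient. Its pressure is $\omega(y+\tau\bb e^2)$ for
$y_2<-\tau$ and $\omega(y+\tau\bb e^2)-\tau$ for $y_2>0$. By uniqueness, the
new constant in \eqref{decay} is $C_\pi-\tau$. It vanishes for at most one
value of $\tau$. \qed

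\end{document}
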